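\documentclass[11pt]{article}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Aw}{\mathcal{A}_{\mathrm{w}}}
\newcommand{\Dc}{\mathcal{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\la}{\lessapprox}
\newcommand{\vt}{\vartheta}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}

\title{On compactness of the global attractor\\ of the 3D Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The weak global attractor of the 3D Navier-Stokes equations is known to be a compact global attractor in $L^2$ if the solutions on it are continuous in $L^2$. We show that in $L^p$, $p<2$, no hypothesis on the solutions is needed. This holds for time independent forces and, more generally, for normal forces in $L^2_{\loc}(\R;H^{-1})$. In the latter class the range $p<2$ is sharp. We construct a time periodic force and a periodic Leray-Hopf solution that concentrates a positive amount of energy at a point and then loses it. In particular, the energy equality can fail for Leray-Hopf solutions with a force in $L^2_tH^{-1}_x$. It can also fail with a force in $L^1_tL^2_x$. For time independent forces the case $p=2$ remains open, and we identify the defect of compactness with the largest energy jump.
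\end{abstract}

\section{Introduction}

The long-time behavior of a dissipative equation is usually described by a compact set that attracts every bounded set of initial data. For the 3D Navier-Stokes equations (NSE), Foias and Temam \cite{FT} constructed such a set $\Aw$ in the weak topology of the energy space $H$. One would like to know whether $\Aw$ is also compact and attracting in the norm of $H$.

For forces of arbitrary size the known answers are conditional. Ball \cite{B} assumed that all weak solutions are continuous in $H$. Rosa \cite{R} and Cheskidov and Foias \cite{CF} showed that only the solutions on $\Aw$ matter. The main theorem of \cite{CF} states that if these are continuous in $H$, then $\Aw$ is a strongly compact strong global attractor. Under the same hypothesis, Cheskidov \cite{C} proved a strong tracking property, Cheskidov and Lu \cite{CL} extended the theorem to normal time dependent forces in $L^2_{\loc}(\R;V')$, and Lu \cite{Lu} obtained a strongly compact trajectory attractor. The purpose of this paper is to determine what survives when the hypothesis is dropped.

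We first prove that, for every normal force, $\Aw$ is a compact global attractor in $L^p$ for all $p<2$ (Theorem~\ref{t:Lp}). The estimate behind this is of a classical type (see \cite{GS}), but we have not found this consequence of it in the literature. For time independent forces we also give a quantitative version of the theorem of \cite{CF} in $H$ (Theorem~\ref{t:J}).

The statement one really wants is the endpoint $p=2$. Our main result is that it is false in the class of forces of \cite{CL,Lu}. For every viscosity there is a time periodic force in $L^2_{\loc}(\R;V')$ for which $\Aw$ is not compact in $H$ and no compact subset of $H$ is attracting (Theorem~\ref{t:main}). The reason is a Leray-Hopf solution that starts from rest, is regular until a time $T$, and satisfies
\[
\lim_{t\to T-}\|u(t)\|_2>\|u(T)\|_2
\]
(Theorem~\ref{t:jump}). We obtain such a solution for a force in $L^1_{\loc}(\R;H)$ as well. Time dependence of the force is essential in the construction, and we do not decide the case $p=2$ for time independent forces.

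To our knowledge, these are the first Leray-Hopf solutions that violate the energy equality with a force in either of the two standard classes $L^2_tV'$ and $L^1_tH$. The closest result is due to Cheskidov and Luo \cite{CLuo}, who produced an energy jump with a force in $L^{2-\epsilon}_tH^{-1}$ and left the case $\epsilon=0$ open. Admissible forces are known to allow nonuniqueness \cite{ABC} and blow-up with the energy equality intact \cite{GG}. Blow-up of the velocity with a smooth force was announced in \cite{O} (see also \cite{LR}); we do not use it. Constraints on the concentration of energy in the unforced case can be found in \cite{LS}.

Our solution is a thin needle of fluid that repeatedly hands almost all of its energy to a smaller needle. Several ingredients have a history. A blow-up driven by a machine that rebuilds itself at a smaller scale appears in Tao's work on an averaged equation \cite{T}. The idea that a very small force can steer an ideal fluid between states of equal energy is Shnirelman's \cite{S}. The needle is described by the quasi-cylindrical approximation of vortex dynamics \cite{Ha}, its oscillation resembles that of Dirichlet's rotating spheroid \cite{Ch}, and in one step we use the layer coordinates of hydrostatic flows \cite{Br}. Finally, we cancel a stress by fast oscillations, as in a single step of convex integration \cite{DS,BV}.

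\section{3D Navier-Stokes equations}

\subsection{Functional setting}

Let $\Omega=(\R/2\pi\mathbb Z)^3$, and let $\|\cdot\|_p$ be the $L^p$-norm. As usual, $H$ and $V$ are the spaces of divergence-free vector fields of zero mean in $L^2(\Omega)^3$ and $H^1(\Omega)^3$, and $\|u\|_V=\|\nabla u\|_2$. With $P$ the orthogonal projection onto $H$, $A=-\Delta$, and $B(u,v)=P(u\cdot\nabla v)$, the NSE read
\begin{equation}\label{NSE}
\frac{d}{dt}u+\nu Au+B(u,u)=g .
\end{equation}
Let $g$ belong to $L^2_{\loc}(\R;V')$ or $L^1_{\loc}(\R;H)$. A \emph{Leray-Hopf solution} is a weakly continuous $H$-valued function $u\in L^2_{\loc}(V)$ that solves \eqref{NSE} in the sense of distributions and satisfies
\begin{equation}\label{EI}
\|u(t)\|_2^2+2\nu\int_{t_0}^t\|u\|_V^2\,ds\le\|u(t_0)\|_2^2+2\int_{t_0}^t\langle g,u\rangle\,ds
\end{equation}
for a.e.\ $t_0$ and all $t\ge t_0$. Following \cite{LWZ}, we call $g\in L^2_{\loc}(\R;V')$ \emph{normal} if
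\[
\lim_{\epsilon\to0}\ \sup_{t\in\R}\int_t^{t+\epsilon}\|g(s)\|_{V'}^2\,ds=0 .
\]
Time independent and time periodic forces are normal.

We recall some facts from \cite{CF,C,CL}. For a normal force there is a closed absorbing ball $X\subset H$. Let $\Dc(I)$ be the set of $X$-valued Leray-Hopf solutions on $I$ whose force is a time translate of $g$, and let $R(t)X=\{u(t):u\in\Dc([0,\infty))\}$. The weak global attractor $\Aw$ exists. It consists of the weak limits of all sequences $x_j\in R(t_j)X$ with $t_j\to\infty$. It has the \emph{uniform tracking property} in the weak metric of $X$: given $\epsilon,T>0$, there is $t_0$ such that every $u\in\Dc([0,\infty))$ stays, on every interval $[t^*,t^*+T]$ with $t^*>t_0$, within $\epsilon$ of some complete trajectory lying on $\Aw$. For time dependent $g$, complete trajectories are understood here as those of the closure of $\Dc$, see \cite{CL}.

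\subsection{The global attractor in $L^p$}

\begin{lemma}\label{l:Lp}
If $g$ is normal, then $\bigcup_{t\ge1}R(t)X$ is relatively compact in $L^p$ for $1\le p<2$.
\end{lemma}
\begin{proof}
Let $u\in\Dc([0,\infty))$ and $t\ge1$. By \eqref{EI}, $\int_{t-1}^t\|u\|_V^2\,ds\le C$. Write
\[
u(t)=e^{-\nu A}u(t-1)+\int_{t-1}^te^{-\nu(t-s)A}g\,ds-\int_{t-1}^te^{-\nu(t-s)A}B(u,u)\,ds .
\]
The first term lies in a fixed compact subset of $H$. So does the second. Indeed, let $Q_\lambda$ be the spectral projection of $A$ onto $[\lambda,\infty)$. The Cauchy-Schwarz inequality, applied to each Fourier mode, gives
\[
\Big\|Q_\lambda\int_{t-1}^te^{-\nu(t-s)A}g\,ds\Big\|_2^2\le\frac1\nu\int_{t-1}^te^{-\nu\lambda(t-s)}\|g\|_{V'}^2\,ds .
\]
By normality the right-hand side is bounded and tends to $0$ uniformly as $\lambda\to\infty$.

Next, $\|B(u,u)\|_{6/5}\le C\|u\|_3\|u\|_V\le C\|u\|_V^{3/2}$. Hence $A^{1/8}$ applied to the third term is bounded in $L^{6/5}$ by $C\int_{t-1}^t(t-s)^{-1/8}\|u\|_V^{3/2}\,ds\le C$. Thus our set is relatively compact in $L^{6/5}$. Since it is bounded in $L^2$, the lemma follows by interpolation.
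\end{proof}

\begin{theorem}\label{t:Lp}
Let $g$ be normal and $1\le p<2$. Then $\Aw$ is compact in $L^p$, it is the minimal $L^p$-closed set that uniformly attracts $X$ in $L^p$, and the uniform tracking property holds in $L^p$.
\end{theorem}
\begin{proof}
Let $K\subset X$ be the $L^p$-closure of the set in Lemma~\ref{l:Lp}. The identity map from $K$ with the $L^p$-metric to $K$ with the weak metric is a continuous bijection on a compact space. So the two metrics are uniformly equivalent on $K$, and $K$ is weakly closed and contains $\Aw$. Compactness, attraction, and tracking therefore carry over from the weak metric. Every point of $\Aw$ is an $L^p$-limit of points $x_j\in R(t_j)X$ with $t_j\to\infty$, which gives the minimality.
\end{proof}

\subsection{Energy jumps and the defect of compactness}

In this subsection $g\in H$ is time independent. Then $\Aw=\{u(0):u\in\Dc(\R)\}$. Put
\[
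J=\sup_{u\in\Dc(\R)}\Big(\limsup_{t\to0-}\|u(t)\|_2^2-\|u(0)\|_2^2\Big).
\]
We use two results of \cite[Section 3]{CF}. First, $J=0$ if and only if all complete trajectories are continuous in $H$. Second, any sequence $u_j\in\Dc([-t_j,\infty))$ with $t_j\to\infty$ has a subsequence that converges weakly, locally uniformly in time, to some $u\in\Dc(\R)$, and along it $\limsup\|u_j(0)\|_2\le\limsup_{t\to0-}\|u(t)\|_2$. The main theorem of \cite{CF} is the case $J=0$ of the following.

\begin{theorem}\label{t:J}
We have
\[
\limsup_{t\to\infty}\sup_{x\in R(t)X}\operatorname{dist}_H(x,\Aw)^2\le J,\qquad
\lim_{\lambda\to\infty}\sup_{x\in\Aw}\|Q_\lambda x\|_2^2=J .
\]
\end{theorem}
\begin{proof}
By the second result, any sequence $x_j\in R(t_j)X$ with $t_j\to\infty$ has a subsequence with a weak limit $x\in\Aw$ such that
$\limsup\|x_j-x\|_2^2=\limsup\|x_j\|_2^2-\|x\|_2^2\le J$.
This proves the first claim. Since $\Aw\subset R(t)X$ for all $t$, it also shows that the second limit is at most $J$. Conversely, let $u\in\Dc(\R)$. As $(I-Q_\lambda)u$ is continuous in $H$, for every $\lambda$ we have
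$\limsup_{t\to0-}\|Q_\lambda u(t)\|_2^2\ge\limsup_{t\to0-}\|u(t)\|_2^2-\|u(0)\|_2^2$.
\end{proof}

\section{A slender model for the Euler equations}

\subsection{Slender fields}

Let $(r,\theta,z)$ be cylindrical coordinates in $\R^3$ and $y=r^2/2$, so that $dx=d\theta\,dy\,dz$. The subscript $\perp$ refers to the two horizontal directions. A \emph{slender field} is a pair $(w,\Gamma)$ of functions of $(t,z,y)$, smooth and compactly supported in $(z,y)\in\R\times[0,\infty)$, with $\Gamma=0$ near $y=0$. We associate with it
\begin{gather*}
v=-\int_0^yw_z\,dy',\qquad \Pi=-\int_y^\infty\frac{\Gamma^2}{4y'^2}\,dy',\qquad D=\partial_t+w\partial_z+v\partial_y,\\
F=Dw+\Pi_z,\qquad G=D\Gamma,\qquad S=\int_0^yF\,dy',\\
\tilde u=we_z+\frac\Gamma re_\theta,\qquad \hat u=\tilde u+\frac vre_r .
\end{gather*}
Then $\dv\hat u=0$. Since $\curl\tilde u=-r^{-1}\Gamma_ze_r-w_re_\theta+\Gamma_ye_z$ and $\Pi_r=\Gamma^2/r^3$, a direct computation gives
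\begin{equation}\label{e:lamb}
\partial_t\tilde u+(\curl\tilde u)\times\hat u+\nabla\big(\tfrac12|\tilde u|^2+\Pi\big)=Fe_z+\frac Gre_\theta .
\end{equation}
The system $F=G=0$ is the axisymmetric Euler system without the radial acceleration.

For a large integer $k$ we set
\begin{equation}\label{e:par}
\begin{gathered}
\delta=k^{-4},\qquad N=\exp(k^{1/4}),\qquad M=\exp(k^{1/2}),\qquad n=\lceil\exp(k^{3/4})\rceil,\\
h=N^{-7},\qquad \mu=\delta^4h^2N^{-2},\qquad \Lambda=16(\mu_{k+1}/\mu_k)^2 .
\end{gathered}
\end{equation}
The index $k$ is displayed only when needed. Each of $1/\delta$, $N$, $M$, $n$, $2^k$ dominates every fixed power of the preceding one, and $\Lambda\to16$ from below. The number $\mu$ will be the effective viscosity. Constants $C$ do not depend on $k$, and $k$ is always assumed large enough. We write $O_\delta(a)$, $O_N(a)$, $O_M(a)$ for quantities bounded by $C\delta^{-C}a$, $CN^Ca$, $CM^Ca$, respectively.

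Fix a smooth nonincreasing function $\vt$ that equals $1$ on $(-\infty,0]$ and $0$ on $[1,\infty)$. For $j=1,2$ fix $\varphi_j\in C_0^\infty(-2,2)$ with $\varphi_j(\xi)=\xi^j/j$ on $[-1,1]$. Let
\[
w_*(z,y)=z\,\mathbf 1_{\{|z|<1,\ y<1\}} .
\]
This is a needle that stretches along its axis.

\subsection{One cycle}

We now transform $w_*$ into a smaller copy of itself with the same energy. A weak swirl is created in a thin sleeve inside the needle, next to its surface. Stretching amplifies the swirl, and the pressure drop under the sleeve brakes the needle until the sleeve holds almost all the energy. The sleeve has a tiny volume, so a tiny force can shorten it by the factor $\Lambda$. It then pulls back only the fluid that it still covers, and this fluid receives the energy. Finally, the slices of the contracting needle slide past one another, after which it stretches again.

\begin{proposition}\label{p:cycle}
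There are functions $w_k^{\mathrm{in}}(z,y)$, converging to $w_*$ in $L^2$, such that for every large $k$ there is a slender field $(w,\Gamma)$ on an interval $[0,\bar t\,]$, $\bar t\le C/\delta$, with the following properties. Integrals without limits are taken over $[0,\bar t\,]\times\R^3$.
\begin{enumerate}
\item[(a)] The field is continuous in $t$ and smooth on each of five closed subintervals that cover $[0,\bar t\,]$. It is supported in $\{|z|+y\le O_\delta(1)\}$, each of its derivatives is $O_N(1)$, and $\Gamma=0$ for $y\le\delta$.
\item[(b)] $\Gamma(0)=\Gamma(\bar t\,)=0$, $w(0)=w_k^{\mathrm{in}}$, and $w(\bar t,z,y)=\Lambda^{1/2}w^{\mathrm{in}}_{k+1}(2z,\Lambda y/2)$.
\item[(c)] $\mu\int|\nabla_\perp\tilde u|^2\le C\delta$.
\item[(d)] $\int_0^{\bar t}\big(\|F\|_2+\|G/r\|_2+\mu\|\Delta_\perp\tilde u\|_2\big)\,dt\le C\delta^{1/2}$.
\item[(e)] $r^{-1}Ge_\theta=\dv_\perp\Sigma+f_0$, where $\Sigma$ and $f_0$ are supported in $\{|z|\le C/\delta,\ y\le2\}$, $\mu^{-1}\int|\Sigma|^2\le C\delta$, and $|f_0|\le\mu$.
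\item[(f)] $\int|S||w_y|\le C\delta$.
\item[(g)] There is a cutoff $\chi_0(t,z,y)\in[0,1]$, smooth on each subinterval with derivatives $O_N(1)$, that vanishes to infinite order on $\supp\Gamma$ and satisfies $\mu^{-1}\int_{\{\chi_0\ne1\}}S^2/y\le\delta$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1. Functions of time.} We say that a function \emph{moves} between two values on a unit interval if it is there an affine function of a translate of $\vt$. We define $a,m,\lambda$ on $[0,t_3]$, where $t_3=t_2+2$ and $t_1<t_2$ are specified below. They are constant except as follows.
\begin{itemize}
\item $a$ moves from $0$ to $\delta^{1/2}$ on $[0,1]$, and back on $[t_2+1,t_3]$.
\item $m$ moves from $N\delta^{-2}$ to $N$ on $[1,2]$, and back on $[t_2,t_2+1]$.
\item $\lambda$ moves from $1$ to $1/\Lambda$ on $[t_1-1,t_1]$.
\end{itemize}
Let $s$ solve
\begin{equation}\label{e:s}
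\ddot s=-a^2/\lambda^3,\qquad s(0)=\dot s(0)=1 .
\end{equation}
Choose $t_1$ so that $\dot s(t_1)=0$, and $t_2>t_1$ so that $s(t_2)=200$. On $[0,t_1]$ we have $\dot s=1-\delta t+O(\delta)$, so $t_1=1/\delta+O(1)$ and $s(t_1)=1/(2\delta)+O(1)$. On $[t_1,t_2]$ we have $\dot s^2=2\delta\Lambda^3(s(t_1)-s)$. Hence $t_3\le C/\delta$, $1\le s\le C/\delta$, and
\begin{equation}\label{e:end}
\dot s(t_3)=-\Lambda^{3/2}+O(\delta),\qquad 70\le s(t_3)\le200 .
\end{equation}
Note that $s\le200$ whenever $\dot a\ne0$ or $m\neq N$.

\medskip\noindent
\emph{Step 2. The field on $[0,t_3]$.} The half-length of the sleeve is $L=\lambda s$. The half-length of the needle is $L_0=s$ for $t\le t_1$ and $L_0=s/\Lambda$ for $t>t_1$. So $L\le L_0$, with equality outside $[t_1-1,t_1]$. The needle is
\[
w^0=Z\,\vt\big(N(y-Y)\big),
\]
where
\[
Z=\frac{\dot s}sz\,\vt\Big(\frac{|z|}{L_0}-2\Big),\qquad
Y=\frac{1+1/N}{s}\,\vt\Big(N\Big(\frac{|z|}{L_0}-1\Big)-1\Big).
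\]
It is continuous at $t_1$, because $\dot s(t_1)=0$. In the coordinates
\[
\zeta=z/L,\qquad \xi=(y-1/s)L/h,
\]
for which $dz\,dy=h\,d\zeta\,d\xi$, we put
\begin{gather*}
\psi=\frac hL\,\vt\big(N(|\zeta|-1)\big)\Big[\frac{\dot\lambda}\lambda z\,\varphi_1(\xi)+\frac{L\dot m}{N^2}\varphi_2(\xi)\Big],\qquad w=w^0+\psi_y,\\
\Gamma=ah^{-1/2}\beta(\zeta)\gamma(\xi)\cos(N^2\zeta-m\xi).
\end{gather*}
Here $\gamma\in C_0^\infty(-1,1)$ is fixed with $\int\gamma^2=4$, and
\[
\beta(\zeta)=(1-\zeta^2)_+^{1/2}\,\vt\big(2-(1-|\zeta|)/h^2\big).
\]
Thus $\beta=0$ for $|\zeta|\ge1-h^2$, $\beta^2=1-\zeta^2$ for $|\zeta|\le1-2h^2$, $(\beta^2)'$ is bounded, and $\int\beta'^2\le C\log(1/h)=O_\delta(1)$. Let $w_k^{\mathrm{in}}=w(0)$. It is bounded and equals $w_*$ outside a set of area $O(1/N)$.

The function $\psi$ is supported in $\mathcal G=\{|\zeta|\le1+1/N,\ |\xi|\le2\}$, so it changes $v$ only there, by $-\psi_z$. In and below $\mathcal G$ we have $w^0=\dot sz/s$. Therefore in $\mathcal G$
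\[
v=-\frac{\dot s}sy-\psi_z,\qquad D\zeta=\frac{\psi_y}L-\frac{\dot\lambda}\lambda\zeta,\qquad D\xi=\frac{\dot\lambda}\lambda\xi-\frac Lh\psi_z .
\]
It follows that $D\zeta=O_\delta(1)$, $D\xi=O_\delta(N)$, and $Dw=O_\delta(N)$ in $\mathcal G$. For $|\zeta|,|\xi|\le1$ we get $D\zeta=\dot m\xi/N^2$ and $D\xi=0$. So the phase $N^2\zeta-m\xi$ is transported, and
\begin{equation}\label{e:G}
G=h^{-1/2}\Big(\dot a\beta+\frac{a\dot m}{N^2}\beta'\xi\Big)\gamma(\xi)\cos(N^2\zeta-m\xi).
\end{equation}
Outside $\mathcal G$, let $\Theta$ be the primitive of $\vt$ with $\Theta(0)=0$, and evaluate $\vt,\vt',\Theta$ at $N(y-Y)$. Then $\int_0^yw\,dy'=Z(Y+\Theta/N)$. Since $Y_t+(ZY)_z=0$, this gives $D(y-Y)=-Z_z\Theta/N$, whence
\begin{equation}\label{e:Dw}
Dw=\vt\,(Z_t+\vt ZZ_z)-\vt'\Theta ZZ_z=O_\delta(1).
\end{equation}

\medskip\noindent
\emph{Step 3. The residual $F$.} The pressure is
\[
\Pi=-\frac{a^2\beta(\zeta)^2}{4L}\int_\xi^\infty\frac{\gamma(\xi')^2\cos^2(N^2\zeta-m\xi')}{(1/s+h\xi'/L)^2}\,d\xi' .
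\]
It vanishes if $|\zeta|\ge1$ or $\xi\ge1$. We distinguish four regions.

(i) Let $|\zeta|\le1$ and $\xi\le-2$. Write $\cos^2$ as $1/2$ plus an oscillating term, and integrate the latter by parts repeatedly, using $m\ge N$. The integral equals $2s^2+O_\delta(h)$, and its $\zeta$-derivative is $O_\delta(h)$. By \eqref{e:s}, $Dw=\ddot sz/s=-a^2\zeta/\lambda^2$. Hence
\[
F=-\frac{a^2}{\lambda^2}\Big(\zeta+\frac12(\beta^2)'\Big)+O_\delta(h)=O_\delta(h)+O(1)\,\mathbf 1_{\{|\zeta|\ge1-2h^2\}} .
\]

(ii) In $\mathcal G$, which has area $O(h)$, we have $F=O_\delta(N^2)$.

(iii) For $t\in[t_1-1,t_1]$ there is a region $\{(1+1/N)L<|z|\le L_0,\ y\le1/s\}$, of area at most $2$. There $F=\ddot sz/s=O(\delta)$. For these $t$ and $z$ we also have $\int|w_y|\,dy\le|\dot s|\le C\delta$.

(iv) The rest of $\supp F$ lies in the strips $1\le|\zeta|\le1+1/N$, $1\le|z|/L_0\le1+2/N$, $0\le y-1/s\le2/N$, and $y\le1/N$. It has area $O_\delta(1/N)$, and $F=O_\delta(1)$ there by \eqref{e:Dw}.

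Thus, outside region (iii), $F$ is $O_\delta(N^{-1})$ in $L^1$ and $O_\delta(N^{-1/2})$ in $L^2$. This gives the bound on $F$ in (d). We always have $\int|w_y|\,dy=O_\delta(1)$ and
\begin{equation}\label{e:TV}
\int|S||w_y|\,dy\le\int|F|\,dy\int|w_y|\,dy .
\end{equation}
So the contribution of $[0,t_3]$ to (f) is $O_\delta(1/N)+O(\delta^2)$.

Take $\chi_0=0$ for $|\zeta|\le1-h^2$, $|\xi|\le3/2$, and $\chi_0=1$ outside $\{|\zeta|\le1,\ |\xi|\le2\}$. In the latter set, (i) and (ii) yield
\[
|S|\le O_\delta(N^2h)+O(1)\,\mathbf 1_{\{|\zeta|\ge1-2h^2\}} .
\]
The integral of $S^2/y$ over this set is therefore $O_\delta(N^4h^3)=O_\delta(\mu/N)$. This proves (g), with $\chi_0=1$ for $t>t_3$.

\medskip\noindent
\emph{Step 4. The residual $G$ and the viscous terms.} By \eqref{e:G},
$\|G/r\|_2\le Cs^{1/2}|\dot a|+O_\delta(1/N)$, as required in (d). Let $Q=\int_0^yG\,dy'$. Integration by parts in $\xi$ shows that
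\[
|Q|\le\frac{Ch^{1/2}}{Lm}\Big(|\dot a|+\frac{a|\dot m|}{N^2}|\beta'|\Big),
\]
and that for $\xi\ge1$ the function $Q$ is smaller than any power of $1/N$. Put
\[
\Sigma=r^{-2}Q\,\vt(\xi-1)\,(e_r\otimes e_\theta+e_\theta\otimes e_r).
\]
Then $\dv_\perp\Sigma=r^{-1}\partial_y\big(Q\vt(\xi-1)\big)e_\theta$, so the remainder $f_0$ is smaller than any power of $1/N$. Moreover,
\[
\|\Sigma\|_2^2\le C\frac{h^2}{m^2}\big(\dot a^2+O_\delta(N^{-2})\big).
\]
We have $h^2/m^2=\mu$ when $\dot a\ne0$, and $h^2/m^2\le\delta^{-4}\mu$ always. This proves (e).

For the swirl, $\Delta_\perp(r^{-1}\Gamma e_\theta)=r\Gamma_{yy}e_\theta$, and
\[
\mu\|\nabla_\perp(r^{-1}\Gamma e_\theta)\|_2^2\le Ca^2s^2\delta^4\frac{m^2}{N^2},\qquad
\mu\|r\Gamma_{yy}\|_2\le Cas^{3/2}\delta^4\frac{m^2}{N^2}.
\]
When $m=N$, both quantities are $O(\delta^3)$. During the four remaining units of time they are $O(\delta)$ and $O(\delta^{1/2})$. Also $\|\nabla_\perp w\|_2^2=O_\delta(h^{-1})$ and $\|\Delta_\perp w\|_2=O_\delta(h^{-3/2})$, while $\mu\le h^2$. So (c) and (d) hold on $[0,t_3]$.

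\medskip\noindent
\emph{Step 5. From contraction to stretching.} From now on $\Gamma=0$. For $q\ne0$ let
\[
w_q=-\Lambda^{1/2}\frac zq\,\mathbf 1_{\{|z|<|q|,\ y<1/(\Lambda|q|)\}} .
\]
By \eqref{e:end}, $q_0=L(t_3)\in[4,25]$ and $\|w(t_3)-w_{q_0}\|_1\le C\delta$. On the other hand,
\[
w_{-1/2}=\Lambda^{1/2}w_*(2z,\Lambda y/2).
\]
Let $q(t)$ decrease from $q_0$ to $-1/2$ with $\dot q=-\Lambda^{1/2}$. Fix a nonnegative $\phi\in C_0^\infty(-1,1)$ with $\int\phi=1$. For $\eta\ge-2$ put
\[
\sigma=\delta+\frac1{\Lambda\delta}\,\vt\Big(1+\frac{|\eta|-1}\delta\Big)\phi\Big(\frac{z-\eta q}\delta\Big),\qquad
\mathcal Y(t,z,\eta)=\int_{-2}^\eta\sigma\,d\eta' .
\]
Define $w$ by $w(t,z,\mathcal Y)=-\Lambda^{1/2}\varphi_1(\eta)$. As $\sigma\ge\delta$, all derivatives of $w$ are $O_\delta(1)$. Clearly $\int|w_y|\,dy\le C$.

At fixed $\eta$ we have $\sigma_t+(\sigma w)_z=0$. Also $\int_0^{\mathcal Y}w\,dy=\int_{-2}^\eta\sigma w\,d\eta'$. These two identities give $\mathcal Y_t+w\mathcal Y_z=v$. Thus $\eta$ is transported, and $Dw=0$. For $|z|\ge30$ we have $w=-\Lambda^{1/2}\varphi_1(y/\delta-2)$. We multiply $w$ by $\vt(|z|-30)$. This creates a bounded residual $F$ on a set of area $O(\delta)$. In view of \eqref{e:TV}, this stage satisfies (c), (d), and (f).

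We claim that $\|w-w_q\|_1\le C\delta$ at both ends of this stage, where $1/2\le|q|\le25$. For $|z|\le|q|-C\delta$, the second term of $\sigma$ has integral $1/(\Lambda|q|)$ in $\eta$ and is supported where $|\eta-z/q|\le2\delta$. The first term has integral $4\delta$ over $[-2,2]$. So for these $z$ we have $w=w_q+O(\delta)$ outside a $y$-set of length $O(\delta)$, and both functions vanish for $y\ge C$. For $|z|\ge|q|+\delta$ both vanish when $y\ge4\delta$. The remaining values of $z$ form a set of length $O(\delta)$, and the claim follows.

\medskip\noindent
\emph{Step 6. Junctions.} It remains to join $w(t_3)$ to the initial state of Step 5, and the final state of Step 5 to the function prescribed in (b). In each case the two states $w^{(1)},w^{(2)}$ are bounded, have bounded variation in $y$, and differ by $O(\delta)$ in $L^1$. Hence they differ by $O(\delta^{1/2})$ in $L^2$. We insert an interval of length $N^{-C_0}$ and interpolate linearly on it. Then
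\[
F=N^{C_0}(w^{(2)}-w^{(1)})+O_N(1),
\]
where the exponent in $O_N$ does not depend on $C_0$. For a large fixed $C_0$, the junctions contribute at most $C\delta$ to (c) and (f), and at most $C\delta^{1/2}$ to (d). Properties (a) and (b) hold by construction.
\end{proof}

\section{Loss of energy in the Navier-Stokes equations}

\subsection{Rescaling}

The $k$th cycle will be run with length, radius, time scale, and speed
\[
\ell=2^{-k},\qquad \rho=\ell^{3/2}/\mu,\qquad \tau=\ell^3/\mu,\qquad W=\ell/\tau .
\]
These satisfy
\begin{equation}\label{e:scal}
W^2\rho^2\ell=1,\qquad \frac\tau{\rho^2}=\mu,\qquad \frac{\rho_{k+1}^2}{\rho_k^2}=\frac2\Lambda,\qquad \frac{W_{k+1}}{W_k}=\Lambda^{1/2}.
\end{equation}
Fix a large $k_0$. Let $T_{k_0}=0$, $T_{k+1}=T_k+\tau_k\bar t_k$, $I_k=[T_k,T_{k+1}]$, and $T=\lim T_k<\infty$. The \emph{variables of generation $k$} are $((t-T_k)/\tau,\,x_\perp/\rho,\,z/\ell)$.

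A slender field given in these variables is rescaled to physical variables by multiplying $w$ by $W$ and $\Gamma$ by $W\rho$. Then $\tilde u$ is multiplied by $W$, $v$ by $1/\mu$, and the right-hand side of \eqref{e:lamb} by $W/\tau$. For a force $f$ we accordingly denote by $f^\sharp$ the field $(W/\tau)f$, written in physical variables. All our compactly supported fields will lie in the ball $|x|\le1/2$ of $\Omega$.

We write $a\la b$ if $a\le2^{o(k)}b$. Thus any power of $n$ is $\la1$, and up to such factors $\rho$, $\tau$, $W$ equal $\ell^{3/2}$, $\ell^3$, $\ell^{-2}$.

By \eqref{e:scal}, rescaling preserves $\|\tilde u\|_2$. It multiplies $\int\|\nabla_\perp\tilde u\|_2^2\,dt$ and $\int\|\Delta_\perp\tilde u\|_2\,dt$ by $\mu$. The same integrals with $\partial_z$ and $\partial_z^2$ are multiplied by $\tau/\ell^2\la\ell$. For forces we have $\int\|f^\sharp\|_2\,dt=\int\|f\|_2\,dt$ and
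\begin{align}
\int\|(\dv_\perp\Sigma)^\sharp\|_{V'}^2\,dt&\le\mu^{-1}\int|\Sigma|^2,\label{e:div}\\
\int\|f^\sharp\|_{V'}^2\,dt&\le CkK\mu^{-1}\int|f|^2\quad\text{if }\supp f\subset\{y\le K\},\ 1\le K\le3M.\label{e:poin}
\end{align}
The last bound follows by duality from the inequality
$\int_{\{r\le r_0\}}|\varphi|^2\le Cr_0^2\log(1/r_0)\|\varphi\|_{H^1}^2$, $r_0\le1/2$. To obtain it, integrate $\varphi_r$ from $r$ to $1$ and use the Cauchy-Schwarz and trace inequalities.

The next lemma shows that the Leray projection supplies the correct radial velocity.

\begin{lemma}\label{l:proj}
On $I_k$, let $(w,\Gamma)$ be a sum of rescaled slender fields, at most two from each generation $j\le k$. Suppose that, in its own variables, each has support of size $O_{M_j}(1)$ and spatial derivatives $O_{M_j}(1)$. Let $\omega=\curl\tilde u$ and $e=P\tilde u-\hat u$. Then $|e|\la\ell_k^{-1}$ for $|x|\le1$, and
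\begin{equation}\label{e:res}
\partial_tP\tilde u+B(P\tilde u,P\tilde u)=P\Big(Fe_z+\frac Gre_\theta+\omega\times e\Big).
\end{equation}
Moreover, $\|\omega\times e\|_{L^2(I_k;V')}\la\ell_k^{1/3}$ and $\|\omega\times e\|_{L^1(I_k;L^2)}\la\ell_k^{1/2}$.
\end{lemma}
\begin{proof}
Since $\curl P\tilde u=\omega$, \eqref{e:res} follows from \eqref{e:lamb}. As $e$ and $\omega$ are linear in the field, it suffices to estimate them for a single term, with $\ell=\ell_j$.

Let $\Phi=(4\pi|x|)^{-1}*w_z$. The Green function of $\Omega$ differs from the Newtonian kernel by a function that is smooth for $|x|\le2$. So for $|x|\le1$
\[
P\tilde u=\tilde u+\nabla\Phi+O(\|w\|_1),\qquad \|w\|_1\la\ell^2 .
\]
The integral of $|x-x'|^{-1}$ over $x'\in\supp w$ is $\la\ell^3$, and $|\partial_z^iw|\la\ell^{-2-i}$. Hence $|\Phi_z|\la\ell^{-1}$ and $|\Phi_{zz}|\la\ell^{-2}$. The function $\Phi$ is axisymmetric and $\Delta_\perp\Phi=-w_z-\Phi_{zz}$, so
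\[
\Phi_r-\frac vr=-\frac1r\int_0^r\Phi_{zz}\,r'\,dr' .
\]
For $r\le\ell$ this is $\la\ell^{-1}$ in absolute value. For $r\ge\ell$ we have $|\Phi_r|\le C\|w_z\|_1r^{-2}\la\ell^{-1}$ and $|v|/r\la\ell^{-1}$. This proves the bound on $e$.

Finally, $|\omega|\la\ell^{-7/2}$ on a set of volume $\la\ell^4$. Thus $\|\omega\|_{6/5}\la\ell^{-1/6}$ and $\|\omega\|_2\la\ell^{-3/2}$. It remains to use $L^{6/5}\subset V'$ and $|I_k|\la\ell_k^3$.
\end{proof}

\subsection{The force}

Let $(w_k,\Gamma_k)$ be the field of Proposition~\ref{p:cycle}, rescaled to $I_k$. By (b) and \eqref{e:scal} these fields match at the times $T_k$. So together they form a slender field on $[0,T)$.

\begin{lemma}\label{l:L1}
For this field, $u=P\tilde u$ belongs to $L^2(0,T;V)$ and solves \eqref{NSE} on $[0,T)$ with a force $g\in L^1(0,T;H)$.
\end{lemma}
\begin{proof}
By (c), $\int_{I_k}\|u\|_V^2\,dt\le C\delta_k$. By \eqref{e:res}, the force is
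$g=P(Fe_z+r^{-1}Ge_\theta+\omega\times e-\nu\Delta\tilde u)$.
Then (d) and Lemma~\ref{l:proj} give $\int_{I_k}\|g\|_2\,dt\le C\delta_k^{1/2}=Ck^{-2}$.
\end{proof}

To get a force in $L^2(0,T;V')$ we have to remove most of $F$. We first pass its horizontal mean to a wide ring of fluid. What remains is the divergence of a stress, which we cancel by oscillations in $\theta$ away from the swirl.

In the variables of generation $k$ define, for all $t\ge0$,
\[
d_k=\frac1M\,\vt'\Big(\frac yM-1\Big)\int_0^{\min\{t,\bar t\}}S(t',z,\infty)\,dt',\qquad
\tilde S=S\,\vt\Big(\frac yM-1\Big).
\]
Since $F$ vanishes for $y\ge M$, we have on $[0,\bar t\,]$
\begin{equation}\label{e:St}
F+\partial_td_k=\partial_y\tilde S,\qquad |\tilde S|\le O_N(\min\{y,1\}).
\end{equation}
We rescale $d_k$ as an axial velocity. Note that $3M_k\rho_k^2<M_{k-1}\rho_{k-1}^2$. So the rings $\supp d_j$, $j\le k$, are disjoint and surround the support of $(w_k,\Gamma_k)$, and those with $j<k$ lie outside the set $\{y\le3M\}$ of generation $k$.

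\begin{lemma}\label{l:L2}
On $I_k$, let $\tilde u$ correspond to the slender field $(w_k+\sum_{j\le k}d_j,\,\Gamma_k)$. There are smooth divergence-free fields $u_k'$, compactly supported in the interior of $I_k$ and in $\{|x|\la\ell_k\}$, such that $u=P\tilde u+u_k'$ belongs to $L^2(0,T;V)$ and solves \eqref{NSE} on $[0,T)$ with a force $g\in L^2(0,T;V')$.
\end{lemma}

\begin{proof}
It suffices to show that $u\in L^2(0,T;V)$ and $\partial_tu+B(u,u)\in L^2(0,T;V')$.

\medskip\noindent
\emph{Step 1. The rings.} A ring does not change $v$ at smaller radii. So the residual $G$ is unchanged, and by \eqref{e:St} the axial residual on $I_k$ is
\[
(\partial_y\tilde S)^\sharp+\sum_{j\le k}f_j,\qquad f_j=d_j\partial_zd_j+v\,\partial_yd_j,
\]
where $v$ belongs to the whole field. In physical variables $|v|=O_{N_k}(1)$ on $I_k$.

In the variables of generation $j$ we have $d_j,\partial_zd_j=O_{N_j}(M_j^{-1})$ and $\partial_yd_j=O_{N_j}(M_j^{-2})$. Hence, in these variables, $f_j=O_{N_k}(M_j^{-2})$ on a set of volume $O_{\delta_j}(M_j)$, and $I_k$ has length $\bar t_k\tau_k/\tau_j\le\bar t_k4^{j-k}$. We apply \eqref{e:poin} and use $N_k\le N_j\exp((k-j)^{1/4})$ to get
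\[
\int_{T_j}^T\|f_je_z\|_{V'}^2\,dt\le\sum_{k\ge j}4^{j-k}O_{N_k}(M_j^{-2})=O_{N_j}(M_j^{-2}).
\]
Likewise,
\begin{equation}\label{e:d}
\int_{T_j}^T\|\nabla d_j\|_2^2\,dt=O_{N_j}(M_j^{-2}),\qquad \sup_t\|d_j\|_2^2=O_{N_j}(M_j^{-1}).
\end{equation}
The square roots of all these bounds are summable in $j$. Together with (c), this gives $P\tilde u\in L^2(0,T;V)$. The terms $r^{-1}Ge_\theta$ and $\omega\times e$ in \eqref{e:res} belong to $L^2(0,T;V')$ by (e), \eqref{e:div}, \eqref{e:poin}, and Lemma~\ref{l:proj}. Only $(\partial_y\tilde S)^\sharp e_z$ is left.

\medskip\noindent
\emph{Step 2. The oscillations.} We work in the variables of generation $k$ and write $w=w_k+d_k$. Let $\chi$ be the product of $\chi_0$ from (g) with three cutoffs:
\begin{itemize}
\item one that vanishes for $y\le1/M$ and equals $1$ for $y\ge2/M$;
\item one that vanishes within $1/M$ of the endpoints of the five subintervals and equals $1$ at distance $2/M$ or more;
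\item one that equals $1$ on $\supp\tilde S$ and is supported in $\{y\le3M,\ |z|\le O_\delta(1)\}$.
\end{itemize}
The derivatives of $\chi$ are $O_M(1)$. By (g) and \eqref{e:St},
\begin{equation}\label{e:left}
\mu^{-1}\int(1-\chi^2)^2\,\frac{\tilde S^2}{r^2}\le\delta+O_N\Big(\frac{\log M}M\Big)\le2\delta .
\end{equation}
Define
\[
\kappa=\Big(\frac{\tilde S^2/r^2+M^{-4}}{w_r^2+M^{-4}}\Big)^{1/4},\qquad
E_1=-\frac{2\chi\tilde S}{\mu^{1/2}\kappa},\qquad E_2=\chi\mu^{1/2}\kappa .
\]
These amplitudes are smooth, their derivatives are $O_M(1)$, and $E_1E_2=-2\chi^2\tilde S$. The functions $\tilde S/r$ and $w_r=rw_y$ are $O_N(1)$, and $\supp\chi$ has measure $O_\delta(M)$. Therefore (f) yields
\begin{equation}\label{e:cost}
\begin{split}
\mu\int\frac{E_1^2}{r^2}+\mu^{-1}\int E_2^2w_r^2
&\le5\int_{\supp\chi}\Big(\frac{\tilde S^2}{r^2}+M^{-4}\Big)^{1/2}\big(w_r^2+M^{-4}\big)^{1/2}\\
&\le5\int|\tilde S||w_y|+O_N(M^{-1})\le C\delta .
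\end{split}
\end{equation}
In the last step we also used that $\partial_yd_k$ contributes $O_N(M^{-1})$. Now put
\[
w'=\frac{E_1}n\cos n\theta,\qquad
U'=\frac{nE_2}r\cos n\theta\,e_r-\Big(\partial_rE_2+\frac{r\,\partial_zE_1}{n^2}\Big)\sin n\theta\,e_\theta .
\]
Then $\dv_\perp U'+w'_z=0$. So $u'=u_k'=Ww'e_z+(\rho/\tau)U'$ is divergence-free in physical variables. It has compact support, hence zero mean.

We have $|\nabla_\perp w'|^2\le E_1^2/r^2+O_M(n^{-2})$. The remaining components of $\nabla u'$ are $\la1/\tau$ in physical variables, and contribute $\la\ell$ to the dissipation. By \eqref{e:cost}, $\int_{I_k}\|u'\|_V^2\,dt\le C\delta$. Thus $u\in L^2(0,T;V)$.

\medskip\noindent
\emph{Step 3. The cancellation.} Since $P\tilde u=\hat u+e$, adding $u'$ changes \eqref{e:res} by the projection of
\[
\big[\partial_tu'+\hat u\cdot\nabla u'+u'\cdot\nabla\hat u+u'\cdot\nabla u'\big]+\dv(e\otimes u'+u'\otimes e).
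\]
The last term is $\la\ell^{-1}\ell^{3/2}=\ell^{1/2}$ in $L^2(I_k;V')$, because $\|u'\|_2\la1$. In the bracket the swirl does not appear, since $\chi_0$ vanishes to infinite order on its support. The horizontal part of the bracket is therefore $\la\rho/\tau^2\la\ell^{-9/2}$, on a set of volume $\la\ell^4$. Its norm in $L^2(I_k;L^{6/5})$ is $\la\ell^{1/3}$.

In the variables of generation $k$, the vertical part of the bracket is
\[
\Big(w'_t+\frac vrw'_r+(ww')_z+w'w'_z\Big)+U'\cdot\nabla_\perp w+U'\cdot\nabla_\perp w' .
\]
The expression in parentheses is $O_M(1/n)$. For the other two terms we compute
\begin{align*}
U'\cdot\nabla_\perp w&=\dv_\perp\big(E_2w_r\sin n\theta\,e_\theta\big),\\
U'\cdot\nabla_\perp w'&=\frac{\partial_r(E_1E_2)}{2r}
+\dv_\perp\Big(\frac{E_2\partial_rE_1-E_1\partial_rE_2}{4n}\sin2n\theta\,e_\theta\Big)+O_M(n^{-2}).
\end{align*}
Here $\partial_r(E_1E_2)/(2r)=-\partial_y(\chi^2\tilde S)$. So the sum of $\partial_y\tilde S$ and the vertical part of the bracket is
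\[
\dv_\perp\Big((1-\chi^2)\frac{\tilde S}re_r+E_2w_r\sin n\theta\,e_\theta+O_M(1/n)\Big)+O_M(1/n),
\]
with all terms supported in $\{y\le3M,\ |z|\le O_\delta(1)\}$. By \eqref{e:div}, \eqref{e:poin}, \eqref{e:left}, and \eqref{e:cost}, the square of its norm in $L^2(I_k;V')$ after rescaling is at most $C\delta_k$. Summing over $k$ completes the proof.
\end{proof}

\subsection{Non-compact global attractor}

We can now prove the two main results.

\begin{theorem}\label{t:jump}
Let $\nu>0$, and let $\mathcal F$ be either $L^2_{\loc}(\R;V')$ or $L^1_{\loc}(\R;H)$. There are a time periodic force $g\in\mathcal F$, a Leray-Hopf solution $u$ of \eqref{NSE} on $\R$ with the same period, and a time $T>0$ with the following properties. The solution vanishes at $t=-1$, it is continuous on $[-1,T)$ with values in $C^\infty(\Omega)^3$, and
\begin{equation}\label{e:jump}
\lim_{t\to T-}\|u(t)\|_2^2=\|u(T)\|_2^2+\frac{4\pi}3 .
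\end{equation}
As $t\to T-$, $u(t)\to u(T)$ in $L^2$ outside every neighborhood of the origin.
\end{theorem}

\begin{proof}
Take $u$ and $g$ on $[0,T)$ from Lemma~\ref{l:L2} or Lemma~\ref{l:L1}. In the second case put $d_j=0$ and $u_k'=0$. On compact subintervals of $[0,T)$ the field $u$ is smooth in space and Lipschitz in time, so the energy equality holds on $[0,T)$. By the integrability of $u$ and $g$, it follows that $\|u(t)\|_2$ is bounded and has a limit as $t\to T-$. The equation then shows that $u(t)$ has a weak limit, which we call $u(T)$.

By \eqref{e:d}, $P\sum_{j\le k}d_j(t)e_z$ converges strongly in $H$ as $t\to T-$. Let $\tilde u_k=w_ke_z+r^{-1}\Gamma_ke_\theta$. Then
\[
\|\tilde u_k-P\tilde u_k\|_2\le C\|\partial_zw_k\|_{6/5}+C\|w_k\|_1\la\ell_k^{1/3}.
\]
The supports of $\tilde u_k$ and $u_k'$ shrink to the origin. Hence the strong limit above is $u(T)$, and on $I_k$
\[
u(t)-u(T)=\tilde u_k(t)+u_k'(t)+o(1)\quad\text{in }L^2 .
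\]
This proves the last claim of the theorem. At $t=T_k$ we have $u_k'=0$ and
$\|\tilde u_k\|_2^2=\|w_k^{\mathrm{in}}\|_2^2\to\|w_*\|_{L^2(\R^3)}^2=4\pi/3$.
Together with the weak convergence, this gives \eqref{e:jump}.

It remains to close the orbit. On $[-1,0]$ let $u(t)=\vt(-t)u(0)$. For $t\ge T$ let $u$ be a solution with zero force and data $u(T)$ given by Leray's theorem, so that \eqref{EI} also holds for $t_0=T$. By Leray's structure theorem this solution is smooth on some time interval. There we multiply it by a cutoff in time that brings it to zero. On that interval and on $[-1,0]$ we define $g$ by \eqref{NSE}, which gives a smooth force. Then we extend $u$ and $g$ periodically.

The result is a weak solution. It satisfies \eqref{EI} before and after $T$, and the energy drops at $T$. Adding these relations, we obtain \eqref{EI} for a.e.\ $t_0$ and all $t\geq t_0$.
\end{proof}

\begin{theorem}\label{t:main}
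For every $\nu>0$ there is a time periodic, hence normal, force $g\in L^2_{\loc}(\R;V')$ with the following property. The weak global attractor $\Aw$ is a compact global attractor in $L^p$ for every $1\le p<2$, but it is not compact in $H$, and no compact subset of $H$ attracts all Leray-Hopf solutions in the norm of $H$.
\end{theorem}
\begin{proof}
Take $g$ and $u$ from Theorem~\ref{t:jump}. The first claim is Theorem~\ref{t:Lp}. Since $u$ is periodic, its orbit lies in $X$, in $\Aw$, and in every closed subset of $H$ that attracts it. By \eqref{e:jump}, the sequence $u(T_k)$ converges weakly and has no strongly convergent subsequence.
\end{proof}

\begin{remark}\rm
The jump cannot be avoided by choosing another solution. By weak-strong uniqueness and weak continuity, every Leray-Hopf solution that starts from rest at $t=-1$ and satisfies \eqref{EI} with $t_0=-1$ coincides with $u$ on $[-1,T]$. So for these data no Leray-Hopf solution satisfies the energy equality.
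\end{remark}

Two questions are left open. We do not know whether the non-compact set $\Aw$ of Theorem~\ref{t:main} is attracting in $H$. More importantly, we do not know whether the number $J$ in Theorem~\ref{t:J} can be positive for a time independent force. Theorem~\ref{t:main} shows that a proof of $J=0$ would have to use a property of the force that time periodic forces in $L^2_{\loc}(\R;V')$ do not share.

\begin{thebibliography}{99}

\bibitem{ABC} D. Albritton, E. Bru\'e, and M. Colombo, Non-uniqueness of Leray solutions of the forced Navier-Stokes equations, {\it Ann. of Math.} {\bf 196} (2022), 415--455.

\bibitem{B} J. M. Ball, Continuity properties and global attractors of generalized semiflows and the Navier-Stokes equations, {\it J. Nonlinear Sci.} {\bf 7} (1997), 475--502.

\bibitem{Br} Y. Brenier, Homogeneous hydrostatic flows with convex velocity profiles, {\it Nonlinearity} {\bf 12} (1999), 495--512.

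\bibitem{BV} T. Buckmaster and V. Vicol, Nonuniqueness of weak solutions to the Navier-Stokes equation, {\it Ann. of Math.} {\bf 189} (2019), 101--144.

\bibitem{Ch} S. Chandrasekhar, {\it Ellipsoidal Figures of Equilibrium}, Yale Univ. Press, New Haven, 1969.

\bibitem{C} A. Cheskidov, Global attractors of evolutionary systems, {\it J. Dynam. Differential Equations} {\bf 21} (2009), 249--268.

\bibitem{CF} A. Cheskidov and C. Foias, On global attractors of the 3D Navier-Stokes equations, {\it J. Differential Equations} {\bf 231} (2006), 714--754.

\bibitem{CL} A. Cheskidov and S. Lu, Uniform global attractors for the nonautonomous 3D Navier-Stokes equations, {\it Adv. Math.} {\bf 267} (2014), 277--306.

\bibitem{CLuo} A. Cheskidov and X. Luo, Anomalous dissipation, anomalous work, and energy balance for the Navier-Stokes equations, arXiv:1910.04204.

\bibitem{DS} C. De Lellis and L. Sz\'ekelyhidi, Jr., Dissipative continuous Euler flows, {\it Invent. Math.} {\bf 193} (2013), 377--407.

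\bibitem{FT} C. Foias and R. Temam, The connection between the Navier-Stokes equations, dynamical systems, and turbulence theory, {\it Directions in Partial Differential Equations} (Madison, WI, 1985), Academic Press, 1987, 55--73.

\bibitem{GG} G. P. Galdi and F. Gazzola, Blow-up and uniqueness of Leray-Hopf solutions to forced Navier-Stokes equations, arXiv:2606.15189.

\bibitem{GS} Y. Giga and H. Sohr, Abstract $L^p$ estimates for the Cauchy problem with applications to the Navier-Stokes equations in exterior domains, {\it J. Funct. Anal.} {\bf 102} (1991), 72--94.

\bibitem{Ha} M. G. Hall, The structure of concentrated vortex cores, {\it Progr. Aeronaut. Sci.} {\bf 7} (1966), 53--110.

\bibitem{LR} Z. Lei and X. Ren, A simplified proof of finite-time blowup of Navier-Stokes with smooth forcing, arXiv:2611.41379.

\bibitem{LS} T. M. Leslie and R. Shvydkoy, The energy measure for the Euler and Navier-Stokes equations, arXiv:1705.04420.

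\bibitem{Lu} S. Lu, Strongly compact strong trajectory attractors for evolutionary systems and their applications, arXiv:1811.05783.

\bibitem{LWZ} S. Lu, H. Wu, and C. Zhong, Attractors for nonautonomous 2D Navier-Stokes equations with normal external forces, {\it Discrete Contin. Dyn. Syst.} {\bf 13} (2005), 701--719.

\bibitem{O} OpenAI, Finite time blowup for Navier-Stokes, preprint, 2026.

\bibitem{R} R. M. S. Rosa, Asymptotic regularity conditions for the strong convergence towards weak limit sets and weak attractors of the 3D Navier-Stokes equations, {\it J. Differential Equations} {\bf 229} (2006), 257--269.

\bibitem{S} A. Shnirelman, On the $L^2$-instability and $L^2$-controllability of steady flows of an ideal incompressible fluid, {\it Journ\'ees \'Equations aux D\'eriv\'ees Partielles} (1999), Exp. 13, 1--8.

\bibitem{T} T. Tao, Finite time blowup for an averaged three-dimensional Navier-Stokes equation, {\it J. Amer. Math. Soc.} {\bf 29} (2016), 601--674.

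\end{thebibliography}
\end{document}
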